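\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Counting clique-saturating non-edges by greedy deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{p+1}(n,m)$ be the least number of non-edges whose addition creates a $K_{p+1}$, taken over all $K_{p+1}$-free graphs with $n$ vertices and $m$ edges. Extending theorems of Balogh and Liu and of He, Ma, Ma and Ye, Wang, Yang and Zheng determined $f_{p+1}(n,m)$ up to $O_p(n)$ for $p\ge3$ and $\mathrm{ex}(n,K_p)<m\le\mathrm{ex}(n,K_{p+1})$. We give a short proof of their theorem, with an error of at most $4n$ for every $p$. A greedy rule for deleting copies of $K_p$ replaces the extremal packing, the averaging, the switching lemma and the piecewise optimization of the original proof. We also give a short proof of their exact formula for $f_3(n,m)$.
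\end{abstract}

\section{Introduction}

We work with finite simple graphs. Let $T_p(n)$ be the complete $p$-partite graph on $n$ vertices whose part sizes differ by at most one, and let $t_p(n)$ be its number of edges. By Tur\'an's theorem~\cite{Turan}, an $n$-vertex graph with no copy of $K_{p+1}$ has at most $t_p(n)$ edges. This is the only result from the literature on which our proofs depend.

A non-edge $uv$ of a $K_{p+1}$-free graph $G$ is \emph{$K_{p+1}$-saturating}, or just \emph{saturating}, if $u$ and $v$ have a copy of $K_{p-1}$ in their common neighborhood. Let $f_{p+1}(G)$ count these non-edges, and let $f_{p+1}(n,m)$ be its least value among $K_{p+1}$-free graphs with $n$ vertices and $m$ edges.

For $p\ge3$, subgraphs of $T_{p-1}(n)$ show that $f_{p+1}(n,m)$ vanishes up to $m=t_{p-1}(n)$. Erd\H{o}s and Tuza~\cite{Erdos} found that for $p=3$ one more edge makes it quadratic in $n$, and they predicted the leading coefficient $1/16$. The true coefficient is slightly smaller.

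\begin{theorem}[Balogh and Liu~\cite{BL}]\label{thm:BL}
$f_4(n,t_2(n)+1)=\frac{2}{33}n^2+O(n)$.
\end{theorem}

The extension to larger cliques was conjectured in~\cite{BL} and proved in~\cite{HMMY}. Put $D_p=4p^2-11p+8$.

\begin{theorem}[He, Ma, Ma and Ye~\cite{HMMY}]\label{thm:HMMY}
If $p\ge3$ is fixed, then $f_{p+1}(n,t_{p-1}(n)+1)=\bigl(\frac{2(p-2)^2}{pD_p}+o(1)\bigr)n^2$.
\end{theorem}

Answering a question from~\cite{HMMY}, Wang, Yang and Zheng~\cite{WYZ} treated every $m$ with $t_{p-1}(n)<m\le t_p(n)$. To state their result, define $\lambda\in(0,1]$ by
\begin{equation}\label{eq:lambda}
m=(1-\lambda)\,t_{p-1}(n)+\lambda\,t_p(n),
\end{equation}
and let
\[
P(x)=p^3D_px^4-2p^2(p-2)^2x^3-2p(p-2)\lambda x-\lambda^2 .
\]
On $(0,\infty)$ the function $P(x)/x^4$ increases strictly from $-\infty$ to a positive limit. So $P$ has exactly one positive root $x_p=x_p(\lambda)$, where it passes from negative to positive values. Set
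\[
y_p=\frac{\lambda}{2p(p-1)x_p}+\frac{p-2}{p-1}\Bigl(1-\frac{x_p}2\Bigr),
\qquad
\Phi_p(\lambda)=\frac12\Bigl(x_p^2+\frac{y_p^2}{p-1}\Bigr).
\]
The main theorem of~\cite{WYZ} says that $f_{p+1}(n,m)=\Phi_p(\lambda)n^2+O_p(n)$ throughout this range. It contains Theorems~\ref{thm:BL} and~\ref{thm:HMMY}. Our purpose is to give a simpler proof, which also makes the error term independent of $p$.

\begin{theorem}\label{thm:main}
If $p\ge3$ and $t_{p-1}(n)<m\le t_p(n)$, then
\[
\Phi_p(\lambda)n^2-4n\le f_{p+1}(n,m)\le\Phi_p(\lambda)n^2+2n .
\]
\end{theorem}

The upper bound comes from the construction of~\cite{BL,HMMY,WYZ}, and the difficulty lies in the lower bound. The proof in~\cite{WYZ}, which develops those in~\cite{BL,HMMY}, takes a maximum $K_p$-packing that leaves as many edges as possible. It finds by averaging a clique with many edges to the remainder, and uses a switching lemma to empty one of the common neighborhoods of this clique without losing edges. It then minimizes a piecewise defined function of the size of the packing. We know of no other proof. Among later papers, Qi~\cite{Qi} quotes the theorem, and Chen and He~\cite{CH} adapt the packing and switching method to graphs of large minimum degree.

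We proceed differently. The \emph{weight} of a $p$-clique is the number of vertices with exactly $p-1$ neighbors in it, and we keep deleting a $p$-clique of least weight until none is left. The least weight falls by at most $p$ in each step. Hence \emph{every} $p$-clique still present at the last step is heavy enough, and there is no special clique to find or to preserve. The last weight and the sum of all the weights then give parameters at which the construction does as well as the given graph, up to a linear error. Both bounds thus lead to the same minimum, and a single differentiation identifies it as $\Phi_p(\lambda)n^2$.

Two ingredients of the lower bound are inherited. The count in Lemma~\ref{lem:delete} goes back to Balogh and Liu~\cite{BL}. The use of a clique with only $p-1$ nontrivial common neighborhoods comes from~\cite{BL,HMMY}, and the one-vertex exchange in Lemma~\ref{lem:last} is what remains of the exchange arguments of~\cite{HMMY} and \cite[Lemmas~3.1 and~3.2]{WYZ}.

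The second result of~\cite{WYZ} settles the case $p=2$ exactly. Write $t(q)=\lfloor q^2/4\rfloor$ and $s(q)=t(q-1)=\binom q2-t(q)$.

\begin{theorem}[Wang, Yang and Zheng~\cite{WYZ}]\label{thm:triangle}
Let $n\ge1$ and $0\le m\le t(n)$. Then $f_3(n,m)$ is the minimum of $\sum_i s(q_i)$ over all partitions $n=\sum_i q_i$ into positive integers with $\sum_i t(q_i)\ge m$.
\end{theorem}

We reprove this as well. A matching argument takes the place of the induction in~\cite{WYZ} and its cases for cut vertices and $2$-connected graphs.

As usual, $N(v)$ and $d(v)$ are the neighborhood and the degree of $v$, and $G-X$ is obtained from $G$ by deleting the vertices in $X$. A $p$-clique is a set of $p$ pairwise adjacent vertices. If $j$ is the remainder of $n$ modulo $k$, then
\begin{equation}\label{eq:turan}
0\le\frac{k-1}{2k}n^2-t_k(n)=\frac{j(k-j)}{2k}\le\frac k8 .
\end{equation}
Also, $T_k(n)$ has at most $n^2/(2k)$ non-edges, since each vertex lies in fewer than $n/k$ of them. Finally, a pair with a $K_{p-1}$ in its common neighborhood is automatically a non-edge of a $K_{p+1}$-free graph, and deleting edges creates no new such pairs. So for an upper bound on $f_{p+1}(n,m)$ it suffices to exhibit a graph with \emph{at least} $m$ edges.

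The two halves of Theorem~\ref{thm:main} occupy Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:triangle}, which is independent of them, treats Theorem~\ref{thm:triangle}.

\section{The upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

In this section and the next, $p\ge3$ and $a=\frac{p-2}{p-1}$. The numbers of edges and of saturating non-edges in the construction are approximated by
\[
E(x,y)=\frac a2(n-x)^2+xy
\qquad\text{and}\qquad
S(x,y)=\frac12\Bigl(x^2+\frac{y^2}{p-1}\Bigr).
\]
Put $\alpha=\frac{\lambda}{2p(p-1)}$ and $M=(\frac a2+\alpha)n^2$. From \eqref{eq:lambda} and \eqref{eq:turan} we get
\begin{equation}\label{eq:M}
m\le M\le m+p/8 .
\end{equation}

\begin{lemma}\label{lem:min}
We have $y_p>0$, $E(x_pn,y_pn)=M$ and $S(x_pn,y_pn)=\Phi_p(\lambda)n^2$. If $0<x\le n$ and $E(x,y)\ge M$, then $S(x,y)\ge\Phi_p(\lambda)n^2$.
\end{lemma}

\begin{proof}
For fixed $\lambda$ the statements are homogeneous in $x,y,n$, so we may put $n=1$. For $x>0$ we have $E(x,y)-M=x\,(y-h(x))$, where $h(x)=\alpha/x+a(1-x/2)$. Since $h(x_p)=y_p$, the two equalities hold. Using $4(p-1)^3+(p-2)^2=pD_p$, we compute
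\[
\frac{d}{dx}S(x,h(x))=x-\frac{h(x)}{p-1}\Bigl(\frac{\alpha}{x^2}+\frac a2\Bigr)=\frac{P(x)}{4p^2(p-1)^3x^3}.
\]
Thus $S(x,h(x))$ is least at $x_p$, and the vanishing of the middle expression at $x_p$ forces $y_p>0$. If $0<x\le1$ and $E(x,y)\ge M$, then $y\ge h(x)>0$, and so $S(x,y)\ge S(x,h(x))\ge\Phi_p(\lambda)$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $t_{p-1}(n)<m\le t_p(n)$, then $f_{p+1}(n,m)\le\Phi_p(\lambda)n^2+2n$.
\end{proposition}

\begin{proof}
Let $x=x_pn$, $y=y_pn$, $k=\lceil x\rceil$ and $\ell=\lceil y\rceil+p$. If $k+\ell>n$, then $x+y>n-p-2$, and the Cauchy--Schwarz inequality gives
\[
\Phi_p(\lambda)n^2=S(x,y)\ge\frac{(x+y)^2}{2p}\ge\frac{2n(x+y)-n^2}{2p}\ge\frac{n^2}{2p}-2n .
\]
In this case $T_p(n)$ proves the bound.

Otherwise take $T_{p-1}(n-k)$, choose in it a set $Y$ inducing $T_{p-1}(\ell)$, and add a set $X$ of $k$ new vertices, each with neighborhood $Y$. The resulting graph $G$ is $p$-partite, with $X$ as one part. The function $E(\cdot,y)$ is convex and $E(0,y)<M=E(x,y)$, so it increases on $[x,\infty)$. By \eqref{eq:turan} and \eqref{eq:M},
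\[
e(G)=t_{p-1}(n-k)+k\ell\ge E(k,y)-p/8+kp\ge E(x,y)\ge m .
\]
The ends of a saturating non-edge have the same color in every proper $p$-coloring of $G$, so they lie in the same part. They also lie in $X\cup Y$, because any other vertex can be recolored with the color of $X$. Therefore
\[
f_{p+1}(G)\le S(k,\ell)\le S(x,y)+k+\frac{p+1}{p-1}\,\ell\le\Phi_p(\lambda)n^2+2n. \qedhere
\]
\end{proof}

\section{The lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

Let $R$ be a $p$-clique in a $K_{p+1}$-free graph $F$. No vertex has $p$ neighbors in $R$. The \emph{weight} $w_F(R)$ is the number of vertices of $F$ with exactly $p-1$ neighbors in $R$. The vertices of $R$ are among them, so $w_F(R)\ge p$.

\begin{lemma}\label{lem:delete}
If $R$ is a $p$-clique in a $K_{p+1}$-free graph $F$ on $q$ vertices, then
\begin{align*}
e(F)-e(F-R)&\le w_F(R)+(p-2)(q-p/2),\\
f_{p+1}(F)-f_{p+1}(F-R)&\ge w_F(R)-p .
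\end{align*}
\end{lemma}

\begin{proof}
The number of edges meeting $R$ is $\sum_{v\in R}d(v)-\binom p2\le w_F(R)+(p-2)q-\binom p2$, which gives the first inequality. For the second, each of the $w_F(R)-p$ vertices outside $R$ with $p-1$ neighbors in $R$ forms a saturating non-edge with the remaining vertex of $R$.
\end{proof}

The deletion that destroys the last $p$-clique accounts for many more saturating non-edges.

\begin{lemma}\label{lem:last}
Let $F$ be a $K_{p+1}$-free graph with a $p$-clique $R$ such that $F-R$ is $K_p$-free. If $z$ is the least weight of a $p$-clique in $F$, then
\[
f_{p+1}(F)\ge\frac{(z-p)^2}{2(p-1)} .
\]
\end{lemma}

\begin{proof}
Choose a $p$-clique $Q$ with $|Q\cap R|$ minimum. For $v\in Q$, let $A_v$ be the common neighborhood of $Q\setminus\{v\}$. These $p$ sets partition the vertices counted by $w_F(Q)$, we have $v\in A_v$, and any two vertices of $A_v$ form a saturating non-edge.

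As $F-R$ is $K_p$-free, there is a vertex $u\in Q\cap R$. Any other vertex $u'\in A_u$ would be nonadjacent to $u$, and so outside $R$. Replacing $u$ by $u'$ would then decrease $|Q\cap R|$. Hence $A_u=\{u\}$, and the $p-1$ numbers $|A_v|-1$ with $v\ne u$ have sum $w_F(Q)-p\ge z-p\ge0$. By the Cauchy--Schwarz inequality,
\[
f_{p+1}(F)\ge\sum_{v\ne u}\binom{|A_v|}2\ge\frac12\sum_{v\ne u}(|A_v|-1)^2\ge\frac{(z-p)^2}{2(p-1)}. \qedhere
\]
\end{proof}

We can now compare an arbitrary graph with the construction.

\begin{proposition}\label{prop:compare}
Let $G$ be a $K_{p+1}$-free graph on $n$ vertices that contains a $p$-clique. Then there are real numbers $1\le x\le n$ and $0<y\le2n$ with
\[
e(G)\le E(x,y)\qquad\text{and}\qquad f_{p+1}(G)\ge S(x,y)-3n .
\]
\end{proposition}

\begin{proof}
Repeatedly delete a $p$-clique of least weight in the current graph, until no $p$-clique remains. Numbering backwards, we obtain graphs $G=G_r\supset\dots\supset G_1\supset G_0$, where $1\le r\le n/p$, $G_{i-1}=G_i-R_i$, and $G_0$ is $K_p$-free. Put
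\[
z_i=w_{G_i}(R_i),\qquad z=z_1,\qquad W=z_1+\dots+z_r .
\]
The clique $R_1$ was available when $R_i$ was chosen, and $G_i$ has only $p(i-1)$ more vertices than $G_1$. Hence
\begin{equation}\label{eq:greedy}
z_i\le w_{G_i}(R_1)\le z+p(i-1).
\end{equation}
It follows that $z\le W\le rz+\frac p2r(r-1)$. By continuity there is a real $x\in[1,r]$ with
\begin{equation}\label{eq:x}
W=xz+\frac p2\,x(x-1).
\end{equation}
Let $y=z+(p-1)x$, so that $0<y\le 2n$. Expanding $E$ and $S$ and using \eqref{eq:x}, we find
\begin{align}
E(x,y)&=W+\frac{px}2+\frac a2n^2-a\Bigl(xn-\frac p2x^2\Bigr),\label{eq:E}\\
S(x,y)&=W+\frac{px}2+\frac{z^2}{2(p-1)}.\label{eq:S}
\end{align}

To count edges, apply Lemma~\ref{lem:delete} to all $r$ deletions and Tur\'an's theorem to $G_0$. As $ap-(p-2)=a$, this gives
\[
e(G)\le W+(p-2)\Bigl(rn-\frac p2r^2\Bigr)+\frac a2(n-pr)^2
=W+\frac a2n^2-a\Bigl(rn-\frac p2r^2\Bigr).
\]
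The function $t\mapsto tn-pt^2/2$ increases on $[0,n/p]$, and $x\le r\le n/p$. So \eqref{eq:E} shows that $e(G)\le E(x,y)$.

To count saturating non-edges, apply Lemma~\ref{lem:delete} to the deletions of $R_r,\dots,R_2$ and Lemma~\ref{lem:last} to $G_1$. With \eqref{eq:S} this gives
\[
f_{p+1}(G)\ge\sum_{i=2}^r(z_i-p)+\frac{(z-p)^2}{2(p-1)}
\ge S(x,y)-\frac{px}2-\bigl(z+p(r-1)\bigr)-\frac{pz}{p-1}.
\]
Since $z\le|V(G_1)|=n-p(r-1)$, the three subtracted terms are at most $n/2$, $n$ and $3n/2$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. Let $G$ be a $K_{p+1}$-free graph with $n$ vertices and $m>t_{p-1}(n)$ edges. By Tur\'an's theorem it has a $p$-clique, and in particular $p\le n$. Take $x,y$ from Proposition~\ref{prop:compare}. Since $x\ge1$, \eqref{eq:M} gives $E(x,y+p/8)\ge m+p/8\ge M$. By Lemma~\ref{lem:min},
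\[
\Phi_p(\lambda)n^2\le S\Bigl(x,y+\frac p8\Bigr)=S(x,y)+\frac{p\,(2y+p/8)}{16(p-1)}\le S(x,y)+n\le f_{p+1}(G)+4n. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:triangle}}\label{sec:triangle}

For a triangle-free graph $G$, the quantity $f_3(G)$ counts the pairs at distance two. As in~\cite{WYZ}, we argue one component at a time. The next lemma is the part of \cite[Lemma~4.4]{WYZ} that the theorem needs, and it is here that our proof differs.

\begin{lemma}\label{lem:connected}
Let $G$ be connected and triangle-free. If $G$ is not bipartite or has diameter at least four, then $f_3(G)\ge e(G)-1$.
\end{lemma}

\begin{proof}
Let $F_0$ be a shortest odd cycle if there is one, and otherwise a shortest path between two vertices at distance four. Then $F_0$ is an induced subgraph with $f_3(F_0)\ge e(F_0)-1$, and it has two further properties.
\begin{enumerate}
\item[(a)] For every edge $uv$ of $G$, we have $V(F_0)\not\subseteq N(u)\cup N(v)$. Indeed, $N(u)\cup N(v)$ induces a bipartite graph of diameter at most three.
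\item[(b)] For every $v\notin V(F_0)$, some matching of $F_0$ covers $N(v)\cap V(F_0)$. Indeed, $v$ is nonadjacent to some vertex $w$ of the cycle, or to some end $w$ of the path, and $F_0-w$ has a perfect matching.
\end{enumerate}
Choose a maximal connected induced subgraph $F\supseteq F_0$ such that $f_3(F)\ge e(F)-1$ and $F-V(F_0)$ has a perfect matching, possibly empty.

Suppose that $G-V(F)$ has an edge. Since $G$ is connected, it has an edge $uv$ for which $D=(N(u)\cup N(v))\cap V(F)$ is nonempty. Each vertex of $D$ is adjacent to one of $u,v$ and at distance two from the other. By (a) and the connectedness of $F$, some vertex of $V(F)\setminus D$ has a neighbor in $D$, and this vertex too is at distance two from $u$ or $v$. Adding $u$ and $v$ to $F$ therefore adds exactly $|D|+1$ edges and at least $|D|+1$ pairs at distance two. This contradicts the maximality of $F$.

So every $v\notin V(F)$ has all its neighbors in $F$, and by (b) some matching of $F$ covers them. Their partners in this matching are $d(v)$ distinct vertices of $F$ at distance two from $v$. Hence
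\[
f_3(G)\ge f_3(F)+\sum_{v\notin V(F)}d(v)\ge e(G)-1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
The disjoint union of the graphs $T_2(q_i)$ has $\sum_it(q_i)$ edges and $\sum_is(q_i)$ saturating non-edges. This gives the upper bound.

Conversely, let $G$ be triangle-free with $n$ vertices and $m$ edges. For a component $C$ with $q\ge2$ vertices, let $k=k(C)$ be the least positive integer with $t(k)\ge e(C)$. Then $2\le k\le q$ by Tur\'an's theorem. If Lemma~\ref{lem:connected} applies to $C$, then $f_3(C)\ge e(C)-1\ge t(k-1)=s(k)$. If not, then $C$ is bipartite and any two vertices on the same side are at distance two, so $f_3(C)\ge\binom q2-t(q)=s(q)\ge s(k)$. Complete the numbers $k(C)$ to a partition $n=\sum_i q_i$ with parts equal to $1$. This partition satisfies $\sum_it(q_i)\ge m$ and $\sum_is(q_i)\le f_3(G)$.
\end{proof}

\section{Concluding remarks}

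The cliques $R_1,\dots,R_r$ in Section~\ref{sec:lower} need not form a maximum packing. The greedy rule is used only to obtain \eqref{eq:greedy} and to make $z$ the least weight in $G_1$. The other simplification is to take $x$ from \eqref{eq:x}, rather than to use the number of deleted cliques as the parameter. This is what removes the positive part and the two ranges in \cite[Lemma~3.4]{WYZ}.

Our argument does not determine the linear term of $f_{p+1}(n,m)$, nor does it describe the nearly extremal graphs. Both problems are raised in~\cite{WYZ}. For $n\ge2p+1$ and $t_p(n)-\lfloor n/p\rfloor\le m\le t_p(n)$, the exact value and the extremal graphs have been found by Qi~\cite{Qi}.

\end{document}
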